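\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\lag}{\mathsf{Lag}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator*{\colim}{colim}

\title{Lagrangian cobordisms recover the wrapped Fukaya category of a cotangent bundle}
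\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Liouville manifold, we construct an exact functor from the $\infty$-category of Lagrangian cobordisms that are non-characteristic for the skeleton to modules over the wrapped Fukaya category. For the cotangent bundle of a closed oriented manifold $Q$, we identify this $\infty$-category with finite modules over $\Sigma^\infty_+\Omega Q\wedge\cL$, where $\cL$ is the Lagrangian cobordism ring spectrum of a point. Changing coefficients to $\ZZ$ gives the wrapped Fukaya category. This proves the conjecture of Nadler and Tanaka for such cotangent bundles.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a Liouville manifold, and let $\Lambda\subset M$ be a closed conical subset containing the skeleton $\sk(M)$. Nadler and Tanaka~\cite{NT} attach to this pair a stable $\infty$-category $\lag_\Lambda(M)$ of branes and $\Lambda$-non-characteristic Lagrangian cobordisms. In~\cite{Tan1}, Tanaka constructed functors
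\[
\Xi:\lag_M(M)\to\cW(M)\Mod,
\qquad
\Xi:\lag_{\sk(M)}(M)\to\cW^{\mathsf{cmpct}}(M)\Mod
\]
to modules over the wrapped Fukaya category and over its subcategory of compact branes.\footnote{These are Theorems 1.1 and 1.2 of~\cite{Tan1}, and~\cite{Tan3} recalls the second in the same form. The introduction of~\cite{Tan2} lists the two targets in the opposite order.} The main theorem of~\cite{Tan2} is that these functors are exact. It was proved as a step toward the conjecture of~\cite{NT} that
\begin{equation}\label{eqn.conjecture}
\lag_{\sk(M)}(M)\otimes_{\cL}\ZZ\simeq\Tw\cW(M),
\end{equation}
where $\cL$ is the endomorphism ring spectrum of the point in $\lag_{pt}(pt)$.

One of the two functors has the target that~\eqref{eqn.conjecture} calls for, and the other has the domain. Our first result supplies a functor with both.

\begin{theorem}\label{theorem.localization}
Let $M$ be any Liouville manifold.
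\begin{enumerate}
\item[(a)] If $\sk(M)\subset\Lambda\subset\Lambda'$, then $\lag_{\Lambda'}(M)\to\lag_\Lambda(M)$ is a Verdier quotient. It is obtained by inverting the continuation cobordisms of non-negative Hamiltonians that vanish near $\Lambda$ at infinity.
\item[(b)] The first functor above descends to an exact functor
\[
\overline\Xi:\lag_{\sk(M)}(M)\to\cW(M)\Mod.
\]
\end{enumerate}
\end{theorem}

Whether shrinking $\Lambda$ is a localization was left open in~\cite[\S1.1]{Tan1}.

Exactness does not say how close the domain is to the Fukaya category. Our main result settles this for cotangent bundles. For a ring spectrum $R$, write $\Mod^{\mathrm{fin}}(R)$ for the smallest stable subcategory of $R$-modules containing $R$.

\begin{theorem}\label{theorem.main}
Let $Q$ be a closed, connected, oriented manifold. There is an equivalence of ring spectra
\[
\Sigma^\infty_+\Omega Q\wedge\cL\ \simeq\ \End_{\lag_Q(T^*Q)}(T^*_qQ),
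\]
and hence an equivalence $\lag_Q(T^*Q)\simeq\Mod^{\mathrm{fin}}(\Sigma^\infty_+\Omega Q\wedge\cL)$. Extension of scalars along $\cL\to H\ZZ$ is an exact functor $\lag_Q(T^*Q)\to\Tw\cW(T^*Q)$, and it induces an equivalence
\[
\lag_Q(T^*Q)\otimes_{\cL}\ZZ\simeq\Tw\cW(T^*Q).
\]
\end{theorem}

The ring map $\cL\to H\ZZ$ is that of~\cite[\S1.1]{Tan2}. The tensor product means finite modules over the ring obtained by applying this map to the factor $\cL$, so no commutativity of $\cL$ is needed to define it.

The first assertion is part (3) of Conjecture 1.4.1 of~\cite{NT}. Parts (1) and (2), which say that the fiber generates, were proved by Tanaka~\cite{Tan3}. As far as we know, \eqref{eqn.conjecture} was previously known only for a point and its stabilizations $T^*\RR^n$. The Floer-theoretic counterpart of Theorem~\ref{theorem.main} is due to Abouzaid~\cite{Abo}, and we use it for the last sentence of the theorem.

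\begin{remark}
We do not prove~\eqref{eqn.conjecture} for general Weinstein manifolds, or its version with stops. We do not compute $\cL$ or construct its expected $E_\infty$ structure. We compare the functor of Theorem~\ref{theorem.main} with $\overline\Xi$ only to the extent of Corollary~\ref{cor.Xi}.
\end{remark}

\subsection{Applications}
Let $Q$ be as in Theorem~\ref{theorem.main}. The first corollary computes Lagrangian cobordism groups in $T^*Q$ from those of a point.

\begin{cor}\label{cor.groups}
In $\lag_Q(T^*Q)$, we have
\[
\pi_k\End(T^*_qQ)\cong\cL_k(\Omega Q),\qquad \pi_k\End(Q)\cong\cL^{-k}(Q).
\]
\end{cor}

The second concerns the maps from cobordisms to Floer cochains studied in~\cite{Tan2}. It shows that they account for the whole wrapped Floer complex of a fiber.

\begin{cor}\label{cor.Xi}
If $Q$ is simply connected, the ring map
\[
\Sigma^\infty_+\Omega Q\to\End(T^*_qQ)\xrightarrow{\ \overline\Xi\ }CW^*(T^*_qQ,T^*_qQ)
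\]
extends to a quasi-isomorphism $C_{-*}(\Omega Q)\to CW^*(T^*_qQ,T^*_qQ)$.
\end{cor}

\subsection{Outline of the proof}
In Section~\ref{section.tilting} we show that a non-characteristic cobordism can be tilted until its cotangent coordinate is non-negative, at the price of wrapping one end. This proves Theorem~\ref{theorem.localization}.

For Theorem~\ref{theorem.main} we need two more geometric facts. The first is excision. Suppose that $A$ is supported over an open set $W\subset Q$, that a positive cobordism $B\to B'$ is trivial over $W$, and that $\Lambda$ contains the ends of $B$ and $B'$. Then
\begin{equation}\label{eqn.excision}
\hom_\Lambda(A,B)\xrightarrow{\ \sim\ }\hom_\Lambda(A,B').
\end{equation}
The second is that a fiber pairs with the zero section as one would expect:
\begin{equation}\label{eqn.zero-section}
\cL\xrightarrow{\ \sim\ }\hom(T^*_qQ,Q).
\end{equation}
Here we must show that a cobordism which wanders over all of $Q$ comes from a point. We do so by cutting it down along the fibers of a submersion, an operation that keeps it embedded.

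In Section~\ref{section.proof} we cover $Q$ by small balls and form a \v Cech colimit $\VV$ of the associated branes, twisted by the path fibration. By excision, $\VV$ looks like $Q\wedge\Omega Q_+$ to any brane of small support. It follows that maps into $\VV$ are unchanged by wrapping. After wrapping, on the other hand, $\VV$ is a cotangent fiber. Comparing the two descriptions gives the theorem.

Several ideas are adapted from elsewhere. Theorem~\ref{theorem.localization}(a) is modeled on stop removal~\cite{Syl,GPS} and on wrapped sheaves~\cite{Kuo}. The proof of excision uses a geometric form of the doubling construction of~\cite{Gui}. The proof of~\eqref{eqn.zero-section} imitates the adjunction between constant sheaves and compactly supported sections. Resolving by branes attached to open sets goes back to Nadler~\cite{Nad}.

\subsection{Some conventions}
The tameness conventions vary a little among~\cite{NT,Tan1,Tan2,Tan3}. We follow~\cite{Tan2,Tan3} in requiring primitives to vanish at infinity, we give $T^*\RR$ the form $p\,dq$ as in~\cite{NT,Tan2}, and we take the neighborhoods in the non-characteristic condition to be conical at infinity. The results quoted in Section~\ref{section.recollections} are used with these conventions.

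In a cotangent bundle $T^*B$, gradings are relative to the vertical polarization, and Pin structures are taken on $TL-TB$. Thus $\cW(T^*Q)$ has background class $w_2(Q)$, and brane structures pull back along submersions. We write $\hom_\Lambda$ for the mapping spectrum of $\lag_\Lambda(M)$, and omit the subscript when $\Lambda=\sk(M)$. Hamiltonian flows satisfy $\dot p=\partial_qH$. The letter $\eta$ denotes a small positive constant that may change from line to line.

\section{Recollections}\label{section.recollections}

\subsection{Lagrangian cobordisms}
Let $M$ be the completion of a compact Liouville domain, with Liouville form $\theta$. Write $r\cdot x$ for the Liouville flow of $x$ for time $\log r$. Let $E=F=\RR$. We use coordinates $(e,p_e)$ on $T^*E^n$ and $(s,t,p_s,p_t)$ on $T^*F^N$, where $t$ is the last coordinate of $F^N$ and $p_F=(p_s,p_t)$.

An object of \emph{level} $n$ is an embedded Lagrangian in $M\times T^*E^n$ that is the union of a compact set and the cone on a compact Legendrian. It carries a compactly supported primitive, a grading and a Pin structure. An $N$-morphism is a brane of the same kind in $M\times T^*E^n\times T^*F^N$, except that it is collared outside a box in $F^N$. Composition is concatenation in $t$, and 2-morphisms serve as homotopies. A brane is identified with its stabilization, the product with a cotangent fiber of $T^*E$.

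Let $\rho$ be a positive function on the ambient manifold that is independent of $e,s,t$ and linear at infinity.

\begin{defn}
An $N$-morphism $Y$ is \emph{$\Lambda$-non-characteristic} if, for some $p_0$, the set $Y\cap\{p_t\le p_0\}$ misses a neighborhood of $\Lambda\times E^n\times T^*F^N$ that is conical at infinity. Equivalently, $p_t\ge0$ on the part of $Y$ lying in such a neighborhood and outside a compact set.

We call $Y$ \emph{positive} if $p_t\ge0$ on all of $Y$, and \emph{semipositive} if $p_t\ge 0$ on $Y\cap\{|p_e|\le\eta\rho\}$ for some $\eta>0$. Either condition makes $Y$ non-characteristic for every $\Lambda$.
\end{defn}

\begin{theorem}[\cite{NT}]\label{theorem.NT}
The $\infty$-category $\lag_\Lambda(M)$ is stable. The empty brane is a zero object, and the shift is the shift of grading. The kernel of a cobordism $Y$ is obtained by renaming $t$ as $e_{n+1}$ and replacing the two collars by tails that run to $p_{e_{n+1}}=-\infty$.
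\end{theorem}

The fiber square of~\cite{NT} is built in the auxiliary Euclidean factors and does not depend on $\Lambda$. So the functors $\lag_{\Lambda'}(M)\to\lag_\Lambda(M)$ are exact, as are the two functors we now introduce.

Write $\lag(Q)=\lag_Q(T^*Q)$. For an open set $U\subset Q$, let $\lag(U)$ consist of the simplices lying over compact subsets of $U$. The first functor is the inclusion $\lag(U)\to\lag(Q)$. A diffeomorphism $U\cong E^d$ identifies $\lag(U)$ with $\lag(pt)$. The second functor is
\[
P^*:\lag(pt)\to\lag(Q),\qquad K\mapsto Q\times K.
\]

\begin{theorem}[{\cite[Theorems 3--5]{Tan3}}]\label{theorem.generation}
As stable $\infty$-categories, $\lag(pt)$ is generated by the point and $\lag(Q)$ by a cotangent fiber. Direct product makes the homotopy category of $\lag(pt)$ symmetric monoidal with unit the point, and makes it act on the homotopy category of $\lag(Q)$.
\end{theorem}

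\begin{theorem}[\cite{Tan1,Tan2}]\label{theorem.Xi}
There is an exact functor $\Xi:\lag_M(M)\to\cW(M)\Mod$ taking a brane $L$ of level $n$ to the module $X\mapsto CW^*(X\times E^n,L)$.
\end{theorem}

\subsection{Products}\label{section.products}
A product of branes must be deformed to become conical~\cite[\S2.3]{Tan2}. As in~\cite{Tan2,Tan3}, we always make this deformation, and identify different choices by the isotopies between them. Since the sign of $p_t$ matters to us, we fix formulas. Let $Y$ have primitive $f$.

Choose $\kappa(p)\ge1$, equal to $1$ near $p=0$ and to $\delta|p|$ for large $|p|$. The stabilization is
\begin{equation}\label{eqn.stabilization}
Y^\diamond=\{(\kappa(p)\cdot y,\ -\kappa'(p)f(y),\ p):y\in Y,\ p\in\RR\}.
\end{equation}
It is embedded, with primitive $(\kappa-p\kappa')f$. Changing $\kappa$ moves $Y^\diamond$ only in a region $|p|\ge\eta\rho$.

Now suppose the ambient manifold is $T^*B$ with $B=Q\times E^n\times F^N$, and let $\xi$ denote the full covector. We use a product metric and take $\rho=\rho(|\xi|)$, constant near $0$ and equal to $|\xi|$ for $|\xi|\ge1$, with $0\le\rho'\le1$. Let $\Phi_r$ be the geodesic flow at speed $\rho'$. It preserves $\rho$, $p_e$ and $p_F$. If $r$ is a function, then
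\begin{equation}\label{eqn.geodesic}
\Phi_r^*\theta=\theta+\rho\,dr-d(r\varsigma),\qquad \varsigma:=\rho-|\xi|\rho'.
\end{equation}
Note that $\varsigma$ vanishes for $|\xi|\ge1$.

Let $(u,v)$ be coordinates on $T^*\RR$. Fix an embedded curve $l\subset\{v\le0,\ u<2\}$ that equals the zero section over $u\le1$ and ends in a downward vertical ray. We let it double back, so that its primitive $g$ vanishes at both ends. The product $Y\times l$ is
\begin{equation}\label{eqn.tail}
\{(\Phi_{-g(z)}y,\ u,\ \rho(y)v):y\in Y,\ z=(u,v)\in l\},
\end{equation}
with the part far down the ray replaced by the corresponding half of~\eqref{eqn.stabilization}. By~\eqref{eqn.geodesic}, the set~\eqref{eqn.tail} has primitive $f+g\varsigma$. It is embedded, since a point determines $\rho(y)$, then $z$, then $y$. We use $l$ and its mirror image as the tails in Theorem~\ref{theorem.NT}.

Both formulas multiply $p_e$ and $p_F$ by a positive factor. Taking $\delta$ and $g$ small, they move base points as little as we like. Stabilization preserves positivity and semipositivity.

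\subsection{Isotopies and squares}
An isotopy of branes $i_t$, with primitives $f_t$, has a suspension: the cobordism on which $p_t=\partial_tf_t-\theta(\partial_ti_t)$.

\begin{lemma}\label{lemma.homotopies}
\begin{enumerate}
\item[(a)] A cobordism is an equivalence if it and its time reversal are both non-characteristic. In particular, every isotopy gives an equivalence when $\Lambda=\sk(M)$.
\item[(b)] An isotopy through uniformly non-characteristic cobordisms gives a homotopy if the ends are fixed. If the ends move by isotopies with non-characteristic suspensions, it gives a homotopy commutative square.
\item[(c)] Let $Z$ be a brane over the $(t_1,t_2)$-plane, collared on all four sides, with $p_{t_1},p_{t_2}\ge0$ on $\{|p_e|\le\eta\rho\}$. Then its sides form a homotopy commutative square.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At infinity, $p_t$ vanishes near $\Lambda\times E^n\times T^*F$. So the homotopies obtained by rotating the cobordism through a half-turn~\cite[\S2.6]{Tan2} are non-characteristic.

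(b) Suspend the isotopy $Y_r$ in the $s$ direction. If the ends move, first concatenate $Y_r$ with the suspension of the source over $[0,r]$ and that of the target over $[r,1]$.

(c) Pull back $Z$ along $(s,t)\mapsto(t+\gamma(s),\,t-\gamma(s))$. Here $\gamma$ is monotone, equals $s$ for $|s|\le R$, and is locally constant for large $|s|$. For large $R$, this map fails to be a submersion only where $Z$ is collared in one of the two directions, so the pullback is a brane. It has $p_t=p_{t_1}+p_{t_2}$, and its two faces are the two composites.
\end{proof}

It follows from (b) that an open embedding $\RR^d\to\RR^d$ induces an equivalence on $\lag$, since it is isotopic to a linear isomorphism.

\subsection{Branes cut out by functions}\label{section.functions}
Let $O$ be an open subset of $Q'\times E^m$, let $\pi:O\to Q$ be a submersion, and let $u:O\to\RR$ be a function with $\{u\le2\}$ compact. We call $u$ \emph{regular} if $(\pi,u)$ is a submersion along $\{1\le u\le2\}$. For a brane $Y$ over $Q\times E^n\times F^N$, define
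\[
u_!Y:=(\pi,u)^*(Y\times l).
\]
This is an embedded brane over $Q'\times E^{m+n}\times F^N$. It is the pullback of $Y$ where $u\le1$, and is empty where $u\ge2$.

The operation preserves positivity. It also preserves being non-characteristic for the zero section. Indeed, by regularity, a point far out on $u_!Y$ whose momenta are small compared to $p_F$ comes from a point of $Y$ with the same property.

If $Y=Q\times K$, then $\pi$ plays no role, and it suffices that $u$ have no critical values in $[1,2]$. We write $B_u=u_!(pt)$. If $u$ is convex on a ball containing $\{u\le2\}$ and has minimum less than $1$, then $B_u$ is isotopic to a cotangent fiber. To see this, deform $u$ to a quadratic function and then straighten the profile curve of the resulting rotation-invariant brane.

Let $u\ge u'$ be regular. Choose $\beta(t)$ increasing from $0$ to $1$, with $\beta'>0$ wherever $0<\beta<1$, and put $u^t=(1-\beta(t))u+\beta(t)u'$. Suppose that at every point of $\{1\le u^t\le2\}$, either $u^t$ is regular or $u>u'$. Then $u^t$ is regular as a function on $O\times F$. It defines a cobordism
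\[
u_!L\to u'_!L,
\]
which we call the \emph{interpolation}. It has the following properties.
\begin{itemize}
\item It is positive, because $p_t=v\,\partial_tu^t$ and both factors are non-positive.
\item It is natural for positive cobordisms. Apply the same construction to the cobordism and use Lemma~\ref{lemma.homotopies}(c).
\item If every $u^t$ is regular, it is the suspension of an isotopy.
\item If $u>u'>u''$, the composite of the two interpolations is homotopic to the interpolation from $u$ to $u''$. Take convex combinations of the two families of functions.
\end{itemize}

\section{Tilting: Proof of Theorem~\ref{theorem.localization}}\label{section.tilting}
Let $X=M\times T^*E^n$, and let $\rho_X$ be the function $\rho$ on $X$. Let $\cH_\Lambda$ be the set of non-negative functions on $X$ that are independent of $e$, linear at infinity, and vanish near $\Lambda\times E^n$ at infinity. Write $\psi_h$ for the time-one flow of $h\in\cH_\Lambda$. The suspension
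\[
c_h:L\to\psi_hL
\]
is a positive cobordism, which we call a \emph{continuation map}. It is an equivalence in $\lag_\Lambda(M)$ by Lemma~\ref{lemma.homotopies}(a).

Let $Y$ be a $\Lambda$-non-characteristic cobordism or homotopy from $L_0$ to $L_1$, and put $Y_-=Y\cap\{p_t<0\}$. Outside a compact set, $Y_-$ avoids a conical neighborhood of $\Lambda\times E^n\times T^*F^N$. Since $\Lambda\supset\sk(M)$, we have $|p_F|\le C_1\rho_X$ on $Y_-$ for some $C_1$. Moreover, some $h\in\cH_\Lambda$ satisfies $h\ge\eta\rho_X$ on $Y_-$.

For any $h\in\cH_\Lambda$, consider the Hamiltonian
\[
H=\sigma(t)\,h(x)\,\chi(|p_F|/\rho_X(x)).
\]
Here $\chi\ge0$ has compact support and equals $1$ on $[0,C]$. The function $\sigma$ increases from $-1$ to $0$ over a compact interval, and $\sigma'\ge\sigma_0>0$ on an interval outside which $Y$ is a collar. The cutoff $\chi$ makes $H$ linear at infinity. We call the image of $Y$ under the time-$R$ flow of $H$ its \emph{tilt at the source}. The \emph{tilt at the target} is defined with $\sigma+1$ in place of $\sigma$.

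\begin{lemma}\label{lemma.tilt}
\begin{enumerate}
\item[(a)] The faces of a tilt are the tilts of the faces.
\item[(b)] The tilt at the source is isotopic to $Y\circ c_{Rh}$, and the tilt at the target to $c_{Rh}\circ Y$, through $\Lambda$-non-characteristic branes. These are positive, or semipositive, if $Y$ is.
\item[(c)] The flow never decreases $p_t$. If $C$ is large and $R\ge C_1/(\sigma_0\eta)$, it carries every point of $Y_-$ at which $h\ge\eta\rho_X$ into $\{p_t\ge0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow preserves $p_e$ and $p_s$, satisfies $\dot p_t=\sigma'h\chi\ge0$, and moves $s$ and $t$ by bounded amounts. It does not move $s$ where $p_s=0$. This gives (a) and the first sentence of (c).

For (b), deform $\sigma$ linearly to a function that increases slowly and only inside the initial collar, or the final collar for the tilt at the target. The resulting tilt is the stated composite. Throughout the deformation, the flow is the identity near $\Lambda\times E^n\times T^*F^N$ at infinity. It also preserves $p_e$, does not decrease $p_t$, and changes $\rho$ by a bounded factor.

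For (c), start at a point of $Y_-$ with $\rho_X=\rho_0$ and $h\ge\eta\rho_0$. While $\chi=1$, both $t$ and $h$ are constant. Since $h\le C_2\rho_X$ everywhere, we then have $\rho_X\ge\eta\rho_0/C_2$. While $p_t\le0$, we have $|p_F|\le C_1\rho_0$. So if $C>C_1C_2/\eta$, the trajectory stays where $\chi=1$ until $p_t$ reaches $0$. During that time $\dot p_t\ge\sigma_0\eta\rho_0$.
\end{proof}

\begin{prop}\label{prop.fractions}
Let $\Lambda\subset\Lambda'$.
\begin{enumerate}
\item[(a)] For every morphism $y$ of $\lag_\Lambda(M)$ there is an $h\in\cH_\Lambda$ such that $y\circ c_h$ is represented by a positive cobordism.
\item[(b)] If two morphisms $y_0,y_1$ of $\lag_{\Lambda'}(M)$ are homotopic in $\lag_\Lambda(M)$, then $y_0\circ c$ and $y_1\circ c$ are homotopic in $\lag_{\Lambda'}(M)$, where $c$ is a composite of continuation maps for $\cH_\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
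Part (a) is Lemma~\ref{lemma.tilt}. For (b), note that $\cH_{\Lambda'}\subset\cH_\Lambda$. By (a) for $\Lambda'$, with one $h$ for both morphisms, we may assume that $y_0,y_1$ are positive cobordisms. Tilt a $\Lambda$-non-characteristic homotopy between them until it is positive. By Lemma~\ref{lemma.tilt}(a) and (b), its faces are isotopic to the $y_i\circ c_{Rh}$ through positive cobordisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.localization}]
(a) The functor is exact and inverts the continuation maps, so it factors through the Verdier quotient by their kernels. The induced functor is the identity on objects. On homotopy categories it is full by Proposition~\ref{prop.fractions}(a) and faithful by Proposition~\ref{prop.fractions}(b). An exact functor with these properties is an equivalence.

(b) By (a) and Theorem~\ref{theorem.Xi}, it suffices to show that $\Xi(\ker c_h)=0$. Shrinking $h$ to zero isotopes $\ker c_h$ to $\ker(\id)$, which lies in $\{p_{e_{n+1}}\le0\}$. The flow of $-\rho\,e_{n+1}$ then moves it into $\{p_{e_{n+1}}\le-\eta\rho\}$. There it has no chords to $L\times E^{n+1}$ for any test brane $L\subset M$. Finally, wrapped Floer cohomology is invariant under isotopies of branes, by the usual interleaving of continuation maps~\cite{AS,GPS}.
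\end{proof}

For the rest of the paper, $M=T^*Q$. We will need to know that a target lying in $\Lambda$ at infinity does not have to be wrapped.

\begin{prop}\label{prop.local}
Let $B\subset T^*Q$ be a brane contained in $\Lambda$ outside a compact set, and let $\delta>0$.
\begin{enumerate}
\item[(a)] Every morphism $A\to B$ of $\lag_\Lambda$ is represented by a semipositive cobordism after precomposition with some $c_h$.
\item[(b)] Two semipositive cobordisms $A\to B$ that are homotopic in $\lag_\Lambda$ are joined by a semipositive homotopy after precomposition with some $c_h$.
\end{enumerate}
In both cases $h$ can be taken to be a compactly supported function of $\rho_X$ whose flow moves base points by less than $\delta$. Consequently $\hom_{\Lambda'}(A,B)\simeq\hom_\Lambda(A,B)$ for all $\Lambda'\supset\Lambda$.
\end{prop}

\begin{proof}
Let $Y$ be the cobordism in (a), or the homotopy in (b), and stabilize $B$ to the level of $Y$. As $\eta'\to0$, the set $B\cap\{|p_e|\le\eta'\rho_X\}$ lies at infinity in arbitrarily thin neighborhoods of $\Lambda\times E^n$. So there is an $h_1\in\cH_\Lambda$ that vanishes on this set and satisfies $h_1\ge\eta\rho_X$ on $Y_-$ outside a compact set. Tilt $Y$ at the target by $h_1$. Afterwards $p_t<0$ only on a compact set.

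Next tilt at the source by a compactly supported function $h_2$ of $\rho_X$ that equals $1$ on this compact set. The result is positive. The time needed does not depend on how slowly $h_2$ decays, so we may assume that the source moves by less than $\delta$.

The flow of $h_1$ preserves $p_e$. Hence the continuation map out of $B$ that we have introduced has $p_t=0$ on some $\{|p_e|\le\eta\rho\}$. Its reversal is therefore a semipositive inverse, and the homotopies that retract the isotopy are semipositive too. Composing with this inverse and using Lemma~\ref{lemma.tilt}(b) proves (a) and (b).

The last assertion follows, since $c_{h}$ is an equivalence for every $\Lambda$ when $h$ vanishes at infinity.
\end{proof}

\section{Excision: The equivalence (\ref{eqn.excision})}\label{section.excision}
Let $W\subset Q$ be open. We say that a brane $A$ is \emph{supported in $W$} if there is a compact $C\subset W$ such that $|p_e|\ge\eta\rho$ on the part of $A$ over $Q\setminus C$. The property is preserved by stabilization. At level $0$ it says that $A$ lies over $C$.

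\begin{prop}\label{prop.excision}
Let $B,B'\subset T^*Q$ be branes contained in $\Lambda$ outside a compact set. Let $m:B\to B'$ be a positive cobordism on which $p_t=0$ over $W$. If $A$ is supported in $W$, then composition with $m$ is an equivalence $\hom_\Lambda(A,B)\to\hom_\Lambda(A,B')$.
\end{prop}

The proof uses an operation that behaves like restriction to $W$. We cannot simply truncate a brane, because the result would not be conical. Instead, we move one end of its stabilization across the zero section of $T^*E$ over the complement of $W$.

\begin{lemma}\label{lemma.T}
Let $C\subset W$ be compact. Fix finitely many objects, semipositive cobordisms and semipositive homotopies of level $n$. One can assign to each such $Y$ a semipositive brane $TY$ of level $n+1$, compatibly with faces and composition, and to each object $L$ a positive cobordism $\epsilon_L:TL\to L$, so that the following hold for every $\Lambda$.
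\begin{enumerate}
\item[(a)] For each cobordism $Y:L_0\to L_1$, we have $\epsilon_{L_1}\circ TY\simeq Y\circ\epsilon_{L_0}$.
\item[(b)] If $p_t=0$ on the part of $Y$ over $W$, then $TY$ is an equivalence.
\item[(c)] If $|p_e|\ge\eta\rho$ on the part of $L$ over $Q\setminus C$, then $\epsilon_L$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A folding map.} Choose a smooth, positive, even function $\mu$ such that $\mu(a)\ge|a|/2$, $\mu(a)=|a|$ for large $|a|$, and $\int_0^\infty\log(\mu(a)/a)\,da=0$. Put
\[
G(a)=\int_0^a\Bigl(\frac{b\,\mu'(b)}{\mu(b)}-1\Bigr)db .
\]
Integration by parts shows that $G$ has compact support. Replacing $\mu(a)$ by $\delta\mu(a/\delta)$ makes $G$ as small as we like.

Let $y$ range over $T^*(Q\times E^n\times F^N)$, with covector $\xi$ and $\rho=\rho(y)$. Let $(w,\tau)\in T^*\RR$ with $\tau>0$, and write $(\hat e,\hat p)$ for the coordinates of the new factor $T^*E$. Define
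\[
J(y,w,\tau)=(\Phi_{-G(a)}y,\ \hat e,\ \hat p),\qquad
a=\frac{\tau w}{\rho},\quad \hat e=\frac{\rho\,\mu(a)}{\tau},\quad \hat p=\frac{\tau a}{\mu(a)}.
\]
Since $a=\hat e\hat p/\rho$, this is a diffeomorphism onto $\{\hat e>0\}$. A direct computation gives $\hat p\,d\hat e=\tau\,dw+\rho\,dG$. Together with~\eqref{eqn.geodesic}, this gives
\begin{equation}\label{eqn.J}
J^*(\theta+\hat p\,d\hat e)=\theta+\tau\,dw+d(G(a)\varsigma).
\end{equation}
The map $J$ preserves $p_e$ and $p_F$, and $\hat p$ has the sign of $w$.

Take $\delta$ small in~\eqref{eqn.stabilization} and translate, so that each $Y^\diamond$ lies in $\{\frac12\le\hat e\le\frac32\}$. The last term of~\eqref{eqn.J} has compact support on $Y^\diamond$, so $J^{-1}Y^\diamond$ is a brane. On it we have $|w|\le3$, and $\tau$ is comparable to $\rho+|\hat p|$.

\emph{The operation $T$.} Choose $\phi:Q\to[0,\infty)$, equal to $0$ near $C$ and at least $5$ outside a compact subset of $W$. The shear
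\[
S_\phi(y,w,\tau)=(y-\tau\,d\phi,\ w+\phi,\ \tau)
\]
preserves the Liouville form. We set
\[
TY=J\,S_{\phi}\,J^{-1}(Y^\diamond).
\]

To see that this is a brane, we need the Legendrian boundary of $S_\phi J^{-1}Y^\diamond$ to avoid $\{\xi=0,\ w=0\}$. We claim this holds after replacing $\phi$ by $r\phi$ for almost every $r\in(1,2)$. Normalize the boundary of $J^{-1}Y^\diamond$ by $\tau=1$. A bad point on it satisfies $\xi=r\,d\phi$ and $w+r\phi=0$. If $\phi=0$ there, then $\xi=0$ and $w=0$, which is impossible because $\tau$ is comparable to $\rho$ where $w=0$. If $\phi>0$, the Legendrian condition gives $dw+r\,d\phi=0$ at that point. So $-r$ is a critical value of $w/\phi$, and Sard's theorem proves the claim.

By the claim, the last term of~\eqref{eqn.J} has compact support on $S_\phi J^{-1}Y^\diamond$. The claim also shows that $\hat e$ is bounded on $TY$ and that $\rho+|\hat p|$ is comparable to $\tau$ there. So $TY$ is a brane, and it inherits its grading and Pin structure along the isotopy $S_{r\phi}$.

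The passage from $Y^\diamond$ to $TY$ preserves $p_e$ and $p_F$, and changes the length of the full covector by a bounded factor. Hence $TY$ is semipositive. Base points in $Q\times F^N$ move by at most $2\max|G|$, which we take to be smaller than all the collars and margins involved. Hence $T$ respects faces and composition.

\emph{The transformation $\epsilon$.} Apply the same construction to $Y\times F$, with new coordinate $t_1$. This time shear by $\beta(t_1)\phi$, where $\beta$ decreases from $1$ to $0$ and $\beta'<0$ wherever $0<\beta<1$. Then
\[
p_{t_1}=-\tau\beta'\phi\ge0 .
\]
A bad point has $p_{t_1}=0$, so it has $\phi=0$ or $\beta\in\{0,1\}$. These cases have been excluded already. For an object $L$ we obtain the positive cobordism $\epsilon_L:TL\to L^\diamond$. For a cobordism we obtain a square, and Lemma~\ref{lemma.homotopies}(c) gives (a).

Where $\phi\ge5$, the sheared brane has $w\ge2$, so $\hat p\ge\eta\tau$. Thus the part of $TY$ near $\{\hat p=0\}$ comes from the part of $Y$ over $W$. Under the hypothesis of (b), both $TY$ and its reversal are therefore semipositive. Under the hypothesis of (c), the coordinate $p_{t_1}$ on $\epsilon_L$ is non-zero only where $\phi>0$, and there $|p_e|$ is comparable to the full covector. In both cases Lemma~\ref{lemma.homotopies}(a) applies.
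\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.excision}]
Shifts of $A$ are supported in $W$, so it suffices to treat $\pi_0$. The continuation maps of Proposition~\ref{prop.local} preserve $p_e$ and $\rho$ and move base points very little. They replace $A$ by an equivalent brane that is still supported in $W$. So we may assume that the finitely many cobordisms and homotopies below are semipositive. Apply Lemma~\ref{lemma.T}. Then $\epsilon_A$ and $Tm$ are equivalences.

Given $y':A\to B'$, naturality gives
\[
y'\circ\epsilon_A=\epsilon_{B'}\circ Ty'=m\circ\epsilon_B\circ(Tm)^{-1}\circ Ty' .
\]
So $y'$ factors through $m$.

Given $y_0,y_1:A\to B$ with $m\circ y_0\simeq m\circ y_1$, apply $T$ to the homotopy. Since $Tm$ is invertible, $Ty_0\simeq Ty_1$. Hence $y_0\circ\epsilon_A\simeq y_1\circ\epsilon_A$, and $y_0\simeq y_1$.
\end{proof}

\section{The zero section: The equivalence (\ref{eqn.zero-section})}\label{section.zero}
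In this section $\Lambda$ is the zero section, so every isotopy is an equivalence.

\begin{prop}\label{prop.zero-section}
Let $U\subset Q$ be an open set diffeomorphic to $\RR^d$, and let $B\subset T^*U$ be a brane isotopic there to a cotangent fiber. Let $j:B\to Q$ be a positive cobordism that equals the zero section over a neighborhood of some $q\in Q$. Then the two maps
\[
\End_{\lag(U)}(B)\xrightarrow{\ a\mapsto j\circ a\ }\hom(B,Q)\xleftarrow{\ \ell\mapsto P^*\ell\circ j\ }\cL
\]
are equivalences.
\end{prop}

Embed $Q$ in $E^m$, with tubular neighborhood $\pi:O\to Q$. Fix a large constant $K$. Let $u_1$ be a smooth approximation to $K\operatorname{dist}(e,Q)^2+\frac14$ on $E^m$ that equals this function on $\{u_1\le3\}\subset O$. For $x\in Q$ and $e\in E^m$, put
\[
u_0(x,e)=K|e-x|^2+\tfrac12,\qquad u_2(e)=\delta|e|^2 .
\]
For small $\delta$ we have $u_0>u_1>u_2$. The function $u_1$ is regular for $\pi$, so it defines a functor of homotopy categories
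\[
P_!:=(u_1)_!:\lag(Q)\to\lag(pt).
\]
Let $D=B_{u_2}$, which is isotopic to a fiber. Let $\epsilon:P_!Q=B_{u_1}\to D$ be the interpolation. For any object $A$, define
\[
\Psi:\pi_0\hom(A,Q)\to\pi_0\hom(P_!A,D),\qquad \Psi(y)=\epsilon\circ P_!y .
\]

\begin{lemma}\label{lemma.injective}
The map $\Psi$ is injective.
\end{lemma}

\begin{proof}
We work on $Q\times O$, with the submersion $(x,e)\mapsto\pi(e)$, and regard the results as branes over $Q\times E^m$. Then $(u_1)_!=P^*P_!$.

We first show that $u_0$ is regular and that $(u_0)_!$ is faithful. Put $e'=e-x$, and consider the submersions $\pi^r(x,e')=\pi(x+re')$ for $r\in[0,1]$. For large $K$, the set $\{u_0\le2\}$ is a thin tube about $e'=0$. Moving $x$ with $e'$ fixed preserves $u_0$, and the derivative of $\pi^r$ in this direction is close to the identity. So $u_0$ is regular for every $\pi^r$. Now deform $\pi^1$ to $\pi^0$, and then deform $e-x$ to $e$ by translation. By Lemma~\ref{lemma.homotopies}(b), $(u_0)_!$ is naturally isomorphic to the product with $B_{K|e|^2+1/2}$. That brane is a shift of the point, so the product is an equivalence by Theorem~\ref{theorem.generation}.

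Let $\iota_A:(u_0)_!A\to P^*P_!A$ be the interpolation from $u_0$ to $u_1$. By Proposition~\ref{prop.fractions}(a), we may replace $A$ by an equivalent object and assume that the classes $y$ under consideration are positive cobordisms. Naturality gives
\begin{equation}\label{eqn.triangle}
(P^*\epsilon\circ\iota_Q)\circ(u_0)_!y\ \simeq\ P^*\Psi(y)\circ\iota_A .
\end{equation}
On the zero section the submersion plays no role, and $P^*\epsilon\circ\iota_Q$ is homotopic to the interpolation from $u_0$ to $u_2$. Each intermediate function is strictly convex in $e$ and is less than $1$ at $e=x$. It therefore has no critical value in $[1,2]$, and this interpolation is an isotopy. So~\eqref{eqn.triangle} shows that $\Psi(y)$ determines $(u_0)_!y$, and hence $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.zero-section}]
The normal bundle of $Q$ is trivial over $U$. So on $\lag(U)$, the functor $P_!$ is the product with a shift of the point, followed by an open embedding $\RR^m\to E^m$. It is therefore an equivalence of homotopy categories, and $P_!B$ is a shift of the point.

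We claim that $\Psi(j)$ is an equivalence. Let $u_3(e)=K'|e-q|^2+\frac12$. Take $K'\ge K$ so large that $\{u_3\le2\}$ lies over the neighborhood where $j$ is the zero section. Then $(u_3)_!j$ is defined, and is the identity of $B_{u_3}$. Naturality of the interpolation from $u_3$ to $u_1$ gives a morphism $\alpha:B_{u_3}\to P_!B$ such that $P_!j\circ\alpha$ is the interpolation $B_{u_3}\to B_{u_1}$. Hence $\Psi(j)\circ\alpha$ is the interpolation from $u_3$ to $u_2$, which is an isotopy by convexity.

So $\Psi(j)$ is a split epimorphism between invertible objects of the symmetric monoidal homotopy category of $\lag(pt)$. The complementary idempotent of its source is a scalar in $\pi_0\cL$. This scalar kills the target, which is invertible, so it is zero. This proves the claim.

Now let $a$ and $\ell$ be homotopy classes of any degree. By Proposition~\ref{prop.fractions}(a), $\ell$ is a fraction of positive cobordisms, so the interpolation $\epsilon$ is natural for it. We obtain
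\[
\Psi(j\circ a)=\Psi(j)\circ P_!a,\qquad \Psi(P^*\ell\circ j)=(u_2)_!\ell\circ\Psi(j).
\]
The functor $(u_2)_!$ is the product with $D$, so it is an equivalence. Thus both maps in the proposition become bijective on homotopy groups after composition with $\Psi$. Since $\Psi$ is injective, they are bijective.
\end{proof}

\section{Proof of Theorem~\ref{theorem.main}}\label{section.proof}

\subsection{A diagram of balls}
Cover $Q$ by the interiors of closed metric balls $U_1,\dots,U_k$ of a small radius $r$. Choose smooth functions $\nu_i\ge0$ such that $\nu_i$ vanishes exactly on $U_i$, is convex on the concentric ball of radius $10r$, and exceeds $3$ outside the concentric ball of radius $2r$. For a non-empty set of indices $I$, put $\nu_I=\sum_{i\in I}\nu_i$.

Let $\cN$ be the poset of those $I$ with $\bigcap_{i\in I}U_i\ne\emptyset$, ordered by reverse inclusion. After multiplying the $\nu_i$ by a large constant, we may assume that $\nu_I>3$ everywhere when $I\notin\cN$. The nerve theorem for the cover by the sets $\{\nu_i<3/k\}$ gives $|\cN|\simeq Q$. For $I\in\cN$, let
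\[
O_I=\{\nu_I<3\},\qquad B_I=B_{\nu_I}.
\]
Then $O_I$ is an open convex ball, and $B_I$ is isotopic in $T^*O_I$ to a fiber.

Consider a chain $I_0\supset\dots\supset I_N$ in $\cN$. Every convex combination of the $\nu_{I_a}$ is at least $\nu_{I_N}$, and is convex on $O_{I_N}$ with minimum $0$. So it has no critical value in $[1,2]$. For $s\in[0,1]^{N-1}$, take the path of functions that starts at $\nu_{I_0}$, moves the fraction $s_1$ of the way to $\nu_{I_1}$, then the fraction $s_2$ of the way to $\nu_{I_2}$, and so on, and finally moves all the way to $\nu_{I_N}$. These paths are pointwise non-increasing. Setting $s_a=0$ omits $I_a$, and setting $s_a=1$ breaks the path at $I_a$. Parametrize them smoothly with collars and pull back $l$. We obtain positive $N$-morphisms with the face relations of simplices, and hence a functor $I\mapsto B_I$ from $\cN$ to $\lag_\Lambda$ for any $\Lambda$.

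The simplex attached to a chain lies over $O_{I_N}$, and its edges are isotopies. Interpolating from $\nu_I$ to $0$ gives positive cobordisms $j_I:B_I\to Q$, equal to the zero section over $\bigcap_{i\in I}U_i$.

From now on, let $\Lambda$ be the union of the zero section and the cones on the Legendrians $\partial B_I$. Let $V_I$ be the space of paths in $|\cN|$ from $\{1\}$ to $I$, and define
\[
\VV=\colim_{I\in\cN}\ B_I\wedge(V_I)_+\ \in\ \operatorname{Ind}\lag_\Lambda(T^*Q).
\]

\begin{lemma}\label{lemma.cech}
If $A$ is supported in the interior of $U_i$, then both maps
\[
\hom_\Lambda(A,B_i)\wedge(V_i)_+\to\hom_\Lambda(A,\VV),\qquad \hom_\Lambda(A,B_i)\xrightarrow{\ j_i\ }\hom(A,Q)
\]
are equivalences.
\end{lemma}

\begin{proof}
Since $A$ is compact in the ind-completion, $\hom_\Lambda(A,\VV)$ is the colimit of the spectra $\hom_\Lambda(A,B_I)\wedge(V_I)_+$.

If $I\cup\{i\}\in\cN$, then $B_{I\cup\{i\}}\to B_I$ has $p_t=0$ over $U_i$, because $\nu_i$ vanishes there. By Proposition~\ref{prop.excision} it induces an equivalence on $\hom_\Lambda(A,-)$. If $I\cup\{i\}\notin\cN$, then $\nu_I>3$ on $U_i$. The interpolation $\emptyset\to B_I$ from $\nu_I+3$ to $\nu_I$ is then empty over $U_i$, so $\hom_\Lambda(A,B_I)=0$.

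These two facts say that the diagram is left Kan extended from the subposet of those $I$ containing $i$. That subposet has the terminal object $\{i\}$, which gives the first equivalence. The second follows from Proposition~\ref{prop.excision} for $j_i$, together with Proposition~\ref{prop.local} for the compact brane $Q$.
\end{proof}

\subsection{Wrapping does not change maps to $\VV$}
Call a brane \emph{generic} if it is disjoint from $\Lambda\times E^n$ at infinity. The boundary of $\Lambda\times E^n$ is a finite union of Legendrians. By Sard's theorem, $\Phi_rA$ is generic for almost every $r$.

\begin{lemma}\label{lemma.wrapping}
Let $c:A'\to A$ be a composite of continuation maps for $\cH_Q$, with $A$ and $A'$ generic. Then $c$ induces an equivalence on $\hom_\Lambda(-,\VV)$.
\end{lemma}

\begin{proof}
We first break $c$ into pieces of small support. Each $c_h$ is a composite of copies of $c_{h/N}$, so we may assume that $h$ is small. Let $(\beta_\alpha)$ be a fine partition of unity on $Q$. For $r$ in a unit cube, put $h^r=\sum_\alpha r_\alpha\beta_\alpha h$. As $r_\alpha$ increases, the maps $\psi_{h^r}$ form an isotopy generated by an average of translates of $\beta_\alpha h$ along the flow of $h^r$. This Hamiltonian is non-negative. It is supported over a small neighborhood of the support of $\beta_\alpha$, hence over the interior of some $U_i$. The diagonal of the cube is homotopic to an edge path through monotone paths.

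So $c$ is homotopic to a composite of positive suspensions $m$, each of which has $p_t=0$ outside a compact subset $C$ of the interior of some $U_i$. Apply $\Phi_r$ to the whole chain, for a small generic $r$. This makes the intermediate objects generic. By Lemma~\ref{lemma.homotopies}, it changes $c$ only by equivalences. We may therefore assume that the ends of each $m$ are generic.

Let $Z=\ker m$. Over the complement of a slight enlargement $C'$ of $C$, the brane $Z$ is generic and satisfies $p_{e_{n+1}}\le0$. Choose $\beta:Q\to[0,1]$, equal to $0$ near $C'$ and to $1$ outside a compact subset of the interior of $U_i$. Flow $Z$ for a short time by the Hamiltonian $-\beta\rho\,e_{n+1}$. Along the isotopy, the Hamiltonian vanishes near $\Lambda\times E^{n+1}$ at infinity. So the result $Z'$ is equivalent to $Z$ in $\lag_\Lambda$.

Where $\beta=1$ we now have $p_{e_{n+1}}\le-\eta\rho$. Thus $Z'$ is supported in the interior of $U_i$, and Lemma~\ref{lemma.cech} gives
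\[
\hom_\Lambda(Z',\VV)\simeq\hom(Z',Q)\wedge(V_i)_+ .
\]
The right side vanishes, since $m$ is an isotopy and so $Z'\simeq0$ in $\lag(Q)$.
\end{proof}

\begin{lemma}\label{lemma.V}
If $A$ is generic, then $\hom_\Lambda(A,\VV)\to\hom(A,\VV)$ is an equivalence.
\end{lemma}

\begin{proof}
Write $\VV$ as a filtered colimit of objects of $\lag_\Lambda$. Each homotopy class, and each relation between classes, involves a single term. By Proposition~\ref{prop.fractions}, a class on the right lifts after precomposition with a composite $c$ of continuation maps. Likewise, a class on the left that maps to zero is killed by such a $c$. After precomposing with one more map $c_{r\rho}$, we may assume that the source of $c$ is generic. Precomposition with $c$ is then bijective on the left by Lemma~\ref{lemma.wrapping}, and it is always bijective on the right.
\end{proof}

\subsection{The ring structure}
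In $\lag(Q)$, the diagram $I\mapsto B_I$ inverts all arrows. So it is a local system on $|\cN|\simeq Q$, and $\Omega Q\simeq V_1$ acts on $B_1$ by monodromy.

\begin{lemma}\label{lemma.free}
The map
\[
\Omega Q_+\wedge\End_{\lag(O_1)}(B_1)\to\End(B_1),\qquad (g,a)\mapsto g\circ a,
\]
is an equivalence.
\end{lemma}

\begin{proof}
The total space of the path fibration is contractible. Hence $\VV\simeq B_1$ in $\operatorname{Ind}\lag(Q)$, and the structure map $B_1\wedge(V_1)_+\to\VV$ becomes the monodromy action.

Choose a small open ball $O_0\subset U_1$ over which $\Lambda$ is just the zero section. Then $\lag(O_0)$ is a subcategory of $\lag_\Lambda(T^*Q)$. Let $B_0\in\lag(O_0)$ be cut out by a large multiple of the squared distance to the center. Let $b:B_0\to B_1$ be the interpolation, which is an isotopy by convexity. The brane $B_0$ is generic and is supported in the interior of $U_1$. By Lemmas~\ref{lemma.cech} and~\ref{lemma.V}, the action map
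\[
\Omega Q_+\wedge\hom_\Lambda(B_0,B_1)\to\hom(B_0,B_1)
\]
is an equivalence. Now consider
\[
\End_{\lag(O_0)}(B_0)\xrightarrow{\ b\ }\hom_\Lambda(B_0,B_1)\xrightarrow{\ j_1\ }\hom(B_0,Q).
\]
The composite is an equivalence by Proposition~\ref{prop.zero-section} for $j=j_1\circ b$, and the second map is an equivalence by Lemma~\ref{lemma.cech}. So the first map is an equivalence. Finally, $\lag(O_0)\to\lag(O_1)$ is an equivalence, and $b$ is an equivalence in $\lag(O_1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Through $P^*$, the spectrum $\hom(A,Q)$ is a left $\cL$-module for every $A\in\lag(Q)$. Restrict the functor $\hom(-,Q)$ to $\lag(O_I)$, which is generated by $B_I$. Proposition~\ref{prop.zero-section} for $j_I$ says that it takes $B_I$ to a free module of rank one and is fully faithful on $B_I$. So it is an equivalence from $\lag(O_I)$ to the opposite of the category of finite left $\cL$-modules. By Theorem~\ref{theorem.generation}, the latter is identified with $\lag(pt)$ by $\hom(-,pt)$.

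These equivalences are restrictions of one functor, so they identify the diagram of inclusions $I\mapsto\lag(O_I)$ with the constant diagram at $\lag(pt)$. The inclusions into $\lag(Q)$ then give a functor
\[
\Gamma:|\cN|\times\lag(pt)\to\lag(Q),
\]
exact in the second variable. It comes with equivalences
\begin{equation}\label{eqn.Gamma}
\hom(\Gamma(I,K),Q)\simeq\hom(K,pt)
\end{equation}
that are natural in $I$ and $K$. We have $\Gamma(\{1\},pt)\simeq B_1$, and passing to endomorphisms gives a map of ring spectra
\[
\Theta:\Sigma^\infty_+\Omega Q\wedge\cL\to\End(B_1).
\]

The branes $B_I$ form a section of the diagram $I\mapsto\lag(O_I)$ whose arrows are equivalences. Hence $B_I\simeq\Gamma(I,K_I)$ for a local system $K$ of objects equivalent to $pt$. Let $\omega:\Omega Q\to\operatorname{Aut}(pt)$ be its monodromy. The map of Lemma~\ref{lemma.free} is then the composite of $\Theta$ with the self-map
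\[
(g,\ell)\mapsto(g,\ \omega(g)\ell)
\]
of $\Omega Q_+\wedge\cL$. This self-map is an equivalence, since it is one fiberwise over $\Omega Q$. So $\Theta$ is an equivalence.

The brane $B_1$ is a shift of $T_q^*Q$, which generates $\lag(Q)$ by Theorem~\ref{theorem.generation}. This proves the first two assertions of the theorem.

Extension of scalars along $\cL\to H\ZZ$ is an exact functor to finite modules over $\Sigma^\infty_+\Omega Q\wedge H\ZZ\simeq C_{-*}(\Omega Q)$. By~\cite[Theorem 1.1]{Abo}, for closed oriented $Q$ and background class $w_2(Q)$, a fiber generates $\cW(T^*Q)$, and $\Tw\cW(T^*Q)$ is equivalent to the category of twisted complexes over $C_{-*}(\Omega Q)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.groups}]
The first formula is immediate. By~\eqref{eqn.Gamma}, the zero section corresponds to the constant local system $\cL$ on $Q$. Equivalently,
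\begin{equation}\label{eqn.Q-colimit}
Q\simeq\colim_{I\in\cN}\Gamma(I,pt).
\end{equation}
Applying~\eqref{eqn.Gamma} again gives $\End(Q)\simeq\lim_{|\cN|}\cL\simeq\cL^{Q_+}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.Xi}]
Let $\varphi:R\to R'$ be the induced map from $R=C_{-*}(\Omega Q)$ to $R'=CW^*(T_q^*Q,T_q^*Q)$. By~\cite{Abo}, $R'$ has the homology of $\Omega Q$. So both algebras are connective with $H_0=\ZZ$, and $\varphi$ is an isomorphism on $H_0$ because it is unital.

The exact functor $\overline\Xi$ preserves the finite colimit~\eqref{eqn.Q-colimit}. Evaluating on the fiber gives $\ZZ\otimes_RR'\simeq CW^*(T_q^*Q,Q)$ up to shift. The latter complex has a single generator, so $\ZZ\otimes_R\varphi$ is a quasi-isomorphism. The cone of $\varphi$ is bounded below, and its lowest non-zero homology group would survive in $\ZZ\otimes_R\operatorname{cone}(\varphi)$. Hence the cone is acyclic.
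\end{proof}

\end{document}
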